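# From noisy data to certified controllers: optimal data requirements via a Riccati equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much noisy input/state data is needed to stabilize an unknown linear system with a guarantee. The noise is Gaussian, and nothing is assumed about the system. Let $P$ be the Riccati solution of the true system for a cost weighted by the inverse Gramian of the data. We prove that, for every system, a guarantee is possible if and only if $\operatorname{tr}P$ is small. We then give a single polynomial-time design that succeeds whenever $\operatorname{tr}P+\sqrt m\,\|P\|_F$ is small, where $m$ is the number of inputs, and we show that this requirement is minimax optimal. Both statements hold up to logarithmic factors, and the first allows an arbitrarily small exponential reweighting of the cost. A key ingredient is a small-gain theorem that validates a controller on an ellipsoid whose radius is independent of the dimension. The design can need polynomially less data than confidence ellipsoids or certainty equivalence.

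## I. Introduction

This paper asks when noisy data contain enough information to produce a controller that is guaranteed to stabilize the system that generated them.

The usual approach has two steps. One first encloses the unknown system in a set, and then looks for a controller that works on the whole set. With their matrix S-lemma, van Waarde, Camlibel and Mesbahi [1] made the second step lossless for matrix ellipsoids and quadratic stability. When the noise is random, however, the first step is a choice of the designer, and it can waste most of the data. We therefore compare with *all* methods that offer a guarantee, whether or not they construct a set.

### Literature on stabilization from noisy data

For bounded noise, the work [1] builds on [2], [3] and has been extended in [4]–[6], among others. Experiments for this setting are compared with an oracle in [7], with constants that depend on the dimensions.

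For Gaussian noise, robust design over confidence or credibility regions is studied in [8]–[10] and [4, Sec. 5.4], and certainty equivalence in [11], [12]. These guarantees bound the entire estimation error in norm. For $n$ states and $m$ inputs, they require at least of order $n+m$ times a worst-direction measure of closed-loop sensitivity. Fewer samples suffice under spectral assumptions on the system [13].

The lower bounds in [14], [15] show that particular families of systems need exponentially many samples. Finding the optimal dependence on system-theoretic quantities is posed as an open problem in [14].

### Review of related techniques

In random matrix theory, the Frobenius norm of a resolvent is known to govern the spectrum of a randomly perturbed matrix [16], [17]. Brownian interpolation of such perturbations appears in [18]. Our lower bounds use the second moment method for spiked matrices [19], and the link between simultaneous stabilization and functions that omit values [20]. Our design uses closed-loop responses as in [21], and ideas from cross-fitting [22] and randomized data splitting [23]. The weights that we use for trajectory data come from [24].

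### Our contributions

Let $P$ be the Riccati solution defined in (5) below, and let $\delta$ be the admissible probability of a false guarantee.

1. A given controller can be validated by applying the test of [1] to an ellipsoid of radius $4+\sqrt{2\log(1/\delta)}$ (Theorem 1). A confidence ellipsoid needs a radius of order $\sqrt{n+m}$. The result includes $\mathcal H_2$ and $\mathcal H_\infty$ performance.
2. For every individual system, $\operatorname{tr}P$ decides whether a guarantee is possible (Theorem 4). The converse covers linear controllers of any order, and even methods tailored to that system.
3. One procedure, which knows nothing about the system, succeeds when $\operatorname{tr}P+\sqrt m\|P\|_F$ is small (Theorem 5). This is minimax optimal for every prescribed bound on the eigenvalues of $P$ (Theorem 6). The procedure extends to a single trajectory (Theorem 7).

### Outline of the paper

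Section II states the problem, and Section III proves two small-gain results for Gaussian errors. Sections IV and V treat informativity and design. Section VI gives examples, and Section VII discusses the limits of the results.

## II. The problem of certified stabilization

Consider the system
$$x(t+1)=\Theta_s z(t)+w(t),\qquad z(t)=\begin{bmatrix}x(t)\\u(t)\end{bmatrix},\tag{1}$$
with $x\in\mathbb R^n$, $u\in\mathbb R^m$ and $m\ge1$. The matrix $\Theta_s=[A_s\ B_s]$ is unknown. We put $d=n+m$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\|\cdot\|_F$, $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. A random matrix is *standard* if its entries are independent $\mathcal N(0,1)$ variables. The closed unit disc is $\mathbb D$. Throughout, $0<\delta\le1/10$.

### A. Assumption on the noise

We collect $T$ vectors $z$ as the columns of $Z\in\mathbb R^{d\times T}$, and their successor states as the columns of $X_+=\Theta_sZ+W$.

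**Assumption 1.** The matrix $Z$ is fixed and has full row rank, and $W$ is standard.

By conditioning, this covers independent restarts of the system, as in [8]. Any known positive definite noise covariance can be normalized by a change of coordinates. Section V-C treats trajectories, for which $Z$ depends on $W$.

Let $\Gamma=ZZ^\top$ and $F=\Gamma^{-1/2}$. The least squares estimate is a sufficient statistic and satisfies
$$\hat\Theta=X_+Z^\dagger=\Theta_s+\Delta F,\qquad \Delta\text{ standard}.\tag{2}$$

### B. Problem formulation

Let $\lambda$ denote the unit delay. A *controller* is a real $d\times n$ polynomial matrix $V(\lambda)=\operatorname{col}(V_x,V_u)$ with $V_x(0)=I$. It defines the feedback $u=V_uV_x^{-1}x$. Static gains correspond to $V=\operatorname{col}(I,K)$. By coprime factorization, every causal finite-dimensional linear time-invariant feedback has this form.

Put $E=[I_n\ 0]$ and $R_\Theta(\lambda)=E-\lambda\Theta$. The controller $V$ *stabilizes* $\Theta$ if $R_\Theta V$ is invertible on $\mathbb D$. In that case we define
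$$G_\Theta=\lambda V(R_\Theta V)^{-1},\qquad M_\Theta=FG_\Theta .$$
Here $G_\Theta$ is the closed-loop transfer matrix from $w$ to $z$.

**Definition 1.** A *procedure* is a measurable, possibly randomized rule that receives the data and either returns a controller or abstains. It has *risk* $\delta$ if, for every $\Theta_s\in\mathbb R^{n\times d}$, the probability that it returns a controller that does not stabilize $\Theta_s$ is at most $\delta$.

**Definition 2.** The experiment $Z$ is *$\delta$-informative at* $\Theta$ if some procedure with risk $\delta$ returns a controller with probability at least $1/2$ when $\Theta_s=\Theta$.

The procedure in Definition 2 may be tailored to $\Theta$, but its guarantee must be valid for all systems. We study statistical counterparts of the two problems in [1].

**Problem 1 (Informativity).** Determine when $Z$ is $\delta$-informative at $\Theta$.

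**Problem 2 (Control design).** Find one procedure with risk $\delta$ that uses no knowledge of the system and needs as little data as possible.

### C. Our approach

Suppose that $V$ stabilizes $\Theta$, and let $D\in\mathbb R^{n\times d}$. Then
$$R_{\Theta+DF}V=(I-DM_\Theta)R_\Theta V.\tag{3}$$
Hence $V$ stabilizes $\Theta+DF$ if and only if $I-DM_\Theta$ is invertible on $\mathbb D$, and then
$$G_{\Theta+DF}=G_\Theta(I-DM_\Theta)^{-1}.\tag{4}$$

A worst-case $D$ aligns with the largest singular value of $M_\Theta$. A Gaussian $D$ responds to the sum of the squared singular values. This suggests a linear quadratic cost. For $\rho>0$, define the symmetric matrix $P_\rho=P_\rho(\Theta)$ by
$$x_0^\top P_\rho x_0=\inf\Big\{\sum_{t\ge0}\rho^{2t}|Fz(t)|^2\ \Big|\ x(0)=x_0,\ x(t+1)=\Theta z(t)\Big\}.\tag{5}$$
If $(\rho A,\rho B)$ is stabilizable, $P_\rho$ is the stabilizing solution of its Riccati equation with weight $\Gamma^{-1}$, and a static gain attains the infimum. Otherwise we set $\operatorname{tr}P_\rho=\infty$.

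From now on $\rho\in(1,2]$ is fixed. The letter $c$ denotes positive constants that depend only on $\rho$ and may change from line to line.

## III. Small-gain theorems for Gaussian errors

### A. Recap of the classical small-gain theorem

Suppose that $V$ stabilizes $\Theta$, that $\|M_\Theta\|_{\mathcal H_\infty}\le\epsilon$, and that $\|D\|\le r<1/\epsilon$. By (3) and (4), $V$ stabilizes $\Theta+DF$, and
$$\|CG_{\Theta+DF}\|_{\mathcal H_p}\le\frac{\|CG_\Theta\|_{\mathcal H_p}}{1-\epsilon r}\tag{6}$$
for every matrix $C$ and $p\in\{2,\infty\}$. In particular, the test
$$V\text{ stabilizes }\hat\Theta\quad\text{and}\quad\|M_{\hat\Theta}\|_{\mathcal H_\infty}<1/r\tag{7}$$
certifies $V$ on the ellipsoid
$$\Sigma_r=\{\Theta\mid(\Theta-\hat\Theta)\Gamma(\Theta-\hat\Theta)^\top\le r^2I\}.$$
For a static gain, (7) is equivalent to quadratic stability on $\Sigma_r$ [25], and thus to the linear matrix inequality of [1] for this set. Note that $\Theta_s\in\Sigma_r$ requires $r\ge\|\Delta\|\approx\sqrt n+\sqrt d$.

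### B. From the estimate to the true system

Our first result shows that the ellipsoid need not contain the true system. Define
$$r_\delta=4+\sqrt{2\log(1/\delta)}.$$

**Theorem 1 (Dimension-free validation).** *Fix $\Theta_s$ and a controller $V$.*

*(i) If $V$ does not stabilize $\Theta_s$, then (7) holds with $r=r_\delta$ with probability at most $\delta$.*

*(ii) Fix $0<\epsilon<1/r_\delta$, $\gamma\ge0$, a matrix $C$ and $p\in\{2,\infty\}$. Suppose that the event*
$$V\text{ stabilizes }\hat\Theta,\qquad\|M_{\hat\Theta}\|_{\mathcal H_\infty}\le\epsilon,\qquad\|CG_{\hat\Theta}\|_{\mathcal H_p}\le\gamma$$
*has probability larger than $\delta$. Then $V$ stabilizes $\Theta_s$, and $\|CG_{\Theta_s}\|_{\mathcal H_p}\le\gamma/(1-\epsilon r_\delta)$.*

*Proof.* Statement (i) follows from (ii) by taking $C=0$ and letting $\epsilon\uparrow1/r_\delta$.

To prove (ii), let $\phi(\Delta)$ be the Frobenius distance from $\Delta$ to the set on which the event occurs. This function is 1-Lipschitz. If $\nu$ is its median, Gaussian concentration [26] gives $\delta<\mathbb P(\phi=0)\le e^{-\nu^2/2}$. Put $r=r_\delta-3$, so that $\nu\le r-1$, and define
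$$\chi=\min\{1,\max\{0,r-\phi\}\}.$$
Then $\chi$ is 1-Lipschitz and $\mathbb E\chi\ge1/2$. By (6), $V$ stabilizes $\hat\Theta$ on a neighborhood of the support of $\chi$. On that support,
$$\|M_{\hat\Theta}\|_{\mathcal H_\infty}\le\epsilon':=\frac{\epsilon}{1-\epsilon r}<\frac13,\qquad\|CG_{\hat\Theta}\|_{\mathcal H_p}\le\frac\gamma{1-\epsilon r}.$$

Fix $\lambda\in\mathbb D$ and write $M=M_{\hat\Theta}(\lambda)$. By (4), $\partial M/\partial\Delta_{ij}=Me_ie_j^\top M$. Thus $\chi M$, extended by zero, is bounded and Lipschitz. Gaussian integration by parts gives
$$\mathbb E[\chi\,\Delta M]=\mathbb E[(\nabla\chi)M+\chi M^\top M],$$
where $\nabla\chi$ is the $n\times d$ matrix of partial derivatives. Since $\|\nabla\chi\|\le\|\nabla\chi\|_F\le1$, the matrix $\Omega=\mathbb E[\chi\Delta M]/\mathbb E\chi$ satisfies
$$\|\Omega\|\le2\epsilon'+\epsilon'^2\le3\epsilon'<1.$$

The matrix $(R_{\hat\Theta}V)^{-1}$ is bounded on the support of $\chi$, because it equals $I$ for $\lambda=0$ and $(\lambda FV)^\dagger M$ otherwise. By (3), $R_{\Theta_s}V(R_{\hat\Theta}V)^{-1}=I+\Delta M$. Averaging yields
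$$R_{\Theta_s}V\,\frac{\mathbb E[\chi(R_{\hat\Theta}V)^{-1}]}{\mathbb E\chi}=I+\Omega.$$
Hence $R_{\Theta_s}V$ is invertible at every $\lambda\in\mathbb D$, and
$$G_{\Theta_s}=\frac{\mathbb E[\chi G_{\hat\Theta}]}{\mathbb E\chi}(I+\Omega)^{-1}.$$
The performance bound follows from Minkowski's inequality and $(1-\epsilon r)(1-3\epsilon')=1-\epsilon r_\delta$. ∎

The leading term of $r_\delta$ is sharp as $\delta\to0$. Indeed, take $n=1$, $A_s=1$, $K=0$ and $\Gamma=\mu I$. As $\mu\to\infty$, the probability of (7) tends to $\mathbb P(\mathcal N(0,1)<-r)$. Note also that $V$ must be chosen independently of the estimate used in the test.

### C. From the true system to the estimate

We also need to know when the test is passed. For a real matrix power series $X=\sum_{j\ge0}X_j\lambda^j$, define
$$\|X\|_\circ^2=\sum_j(1+j)^2\|X_j\|_F^2,\qquad[X]=\sum_j(1+j)\|X_j\|.$$
These norms satisfy
$$\sum_j\|X_j\|_F\le\tfrac32\|X\|_\circ,\qquad\|XY\|_\circ\le3\|X\|_\circ\|Y\|_\circ,\qquad\|CX\|_\circ,\ \|XC\|_\circ\le[C]\|X\|_\circ.\tag{8}$$
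The first bound is Cauchy–Schwarz. The others follow from Young's convolution inequality, since $1+i+j$ is at most both the sum and the product of $1+i$ and $1+j$. In particular, square matrix series of finite norm form a Banach algebra with a Hilbert norm.

**Lemma 2 (Gaussian small-gain lemma).** *Let $\mathcal D=\operatorname{diag}(C_1\otimes\Delta_1,\dots,C_k\otimes\Delta_k)$, where the $\Delta_i$ are independent standard matrices and the $C_i$ are real polynomial matrices with $[C_i]\le b$. Let $M$ be a fixed real series of compatible size such that*
$$20\,b\,\|M\|_\circ\sqrt{\log(1/\delta)}\le1.$$
*With probability at least $1-\delta$, the matrix $I-\mathcal DM$ is invertible on $\mathbb D$ and $\|M(I-\mathcal DM)^{-1}\|_\circ\le2\|M\|_\circ$.*

*Proof.* Assume $M\ne0$ and put $\epsilon=b\|M\|_\circ\le1/20$. On the open set where $I-\mathcal DM$ is invertible in the Banach algebra, the series $Y=M(I-\mathcal DM)^{-1}$ is nonzero and depends smoothly on the $\Delta_i$.

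The derivative of $\mathcal D$ with respect to entry $(p,q)$ of $\Delta_i$ has the form $J_{ip}C_iK_{iq}^\top$. Here the matrices $J_{ip}$ select disjoint sets of coordinates, and so do the $K_{iq}$. Therefore
$$\partial Y=(YJ_{ip})C_i(K_{iq}^\top Y),\qquad\partial^2Y=2(YJ_{ip})C_i(K_{iq}^\top YJ_{ip})C_i(K_{iq}^\top Y).$$
We sum over $(i,p,q)$ and use (8) and Cauchy–Schwarz to obtain
$$\sum\|\partial Y\|_\circ^2\le9b^2\|Y\|_\circ^4,\qquad\sum\|\partial^2Y\|_\circ\le18b^2\|Y\|_\circ^3.$$
It follows that $f=\log\|Y\|_\circ^2$ satisfies
$$|\nabla f|^2\le36b^2\|Y\|_\circ^2,\qquad\tfrac12\sum\partial^2f\le27b^2\|Y\|_\circ^2.$$

Now realize the $\Delta_i$ as the values at time 1 of matrix Brownian motions started at zero. Stop when $\|Y\|_\circ$ reaches $2\|M\|_\circ$. Invertibility cannot be lost earlier, since $(I-\mathcal DM)^{-1}=I+\mathcal DY$ remains bounded.

By Itô's formula, the stopped process $f$ has total drift at most $108\epsilon^2<\log4-1$. Its martingale part has quadratic variation at most $144\epsilon^2$. To stop by time 1, this martingale must reach the value 1. By the exponential martingale inequality, this has probability at most $\exp(-1/(288\epsilon^2))\le\delta$. ∎

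## IV. Informativity revisited

In this section we solve Problem 1. The converse uses perturbations that have a large effect on the closed loop but are hard to detect.

**Lemma 3.** *Let $N\in\mathbb R^{d\times n}$ be nonzero. There are vectors $p_\xi\in\mathbb R^n$ and $q_\xi\in\operatorname{im}N$, linear in $\xi\in\{-1,1\}^n$, such that $|p_\xi||q_\xi|\le\sqrt n$ and $q_\xi^\top Np_\xi=\|N\|_F$. Moreover, for independent uniform $\xi,\xi'$, the matrices $D_\xi=p_\xi q_\xi^\top$ satisfy*
$$\mathbb E\exp(t\langle D_\xi,D_{\xi'}\rangle)\le(1-2t)^{-1/2},\qquad0\le t<1/2.$$

*Proof.* Take a singular value decomposition $N=\|N\|_F\sum_is_ia_ib_i^\top$, so that $\sum s_i^2=1$. Put
$$p_\xi=\sum_i\xi_i\sqrt{s_i}\,b_i,\qquad q_\xi=\sum_i\xi_i\sqrt{s_i}\,a_i.$$
The first two claims are immediate, and $\langle D_\xi,D_{\xi'}\rangle=(\sum s_i\xi_i\xi_i')^2$. For $g\sim\mathcal N(0,1)$ we have $e^{tx^2}=\mathbb Ee^{\sqrt{2t}\,gx}$. Together with $\cosh y\le e^{y^2/2}$, this gives
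$$\mathbb E\exp\Big(t\big(\textstyle\sum_i s_i\xi_i\xi_i'\big)^2\Big)\le\big(1-2t\textstyle\sum_i s_i^2\big)^{-1/2}\tag{9}$$
for any real $s_i$ with $0\le2t\sum s_i^2<1$. ∎

The following theorem is the main result of this section.

**Theorem 4 (Informativity).** *There is a constant $c$, depending only on $\rho$, such that the following holds for every $Z$ and every $\Theta$.*

*(i) If $c\log(1/\delta)\operatorname{tr}P_\rho\le1$, then $Z$ is $\delta$-informative at $\Theta$.*

*(ii) If $Z$ is $\delta$-informative at $\Theta$ and $\delta\le\exp(-c\log^2d)$, then $\operatorname{tr}P_{1/\rho}\le c\log^4d$.*

*Proof.* For (i), let $V$ be the optimal static controller in (5). Return $V$ if (7) holds with $r=r_\delta$, and abstain otherwise. This procedure has risk $\delta$ by Theorem 1. The coefficients $M_j$ of $M_\Theta$ satisfy $\sum_{j\ge1}\rho^{2j-2}\|M_j\|_F^2=\operatorname{tr}P_\rho$, so $\|M_\Theta\|_\circ^2\le c\operatorname{tr}P_\rho$. When $\Theta_s=\Theta$, Lemma 2 with $\mathcal D=\Delta$ and (8) show that the test is passed with probability at least $1-\delta$.

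For (ii), take a procedure as in Definition 2, and let $V$ be its output. Let $\mathbb P_D$ be the joint law of the data and the internal randomness when $\Theta_s=\Theta+DF$. With $Y=(\hat\Theta-\Theta)F^{-1}$,
$$\frac{d\mathbb P_D}{d\mathbb P_0}=\exp\big(\langle Y,D\rangle-\tfrac12\|D\|_F^2\big).$$

*Step 1: a crude bound on the closed loop.* Let $\mathcal A$ be the event that a controller is returned and that it stabilizes $\Theta$ and all $2nd$ systems $\Theta\pm e_ie_j^\top F$. If $\|D\|_F=1$, Cauchy–Schwarz gives $\mathbb P_0(\mathcal B)\le\sqrt{e\,\mathbb P_D(\mathcal B)}$ for every event $\mathcal B$. Hence
$$\mathbb P_0(\mathcal A)\ge\tfrac12-\delta-2nd\sqrt{e\delta}\ge\tfrac14.$$

On $\mathcal A$, each entry of $M_\Theta$ vanishes at zero and, by (3), omits the values $\pm1$ on $\mathbb D$. By Schottky's theorem, all holomorphic functions with these two properties are bounded on $|\lambda|\le\rho^{-1/2}$ by one constant $S\ge1$, which depends only on $\rho$. Write
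$$N(\lambda)=M_\Theta(\rho^{-1/2}\lambda)=\sum_{j\ge1}N_j\lambda^j,\qquad\bar N_j=\mathbb E_0[N_j\mid\mathcal A].$$
By Cauchy's estimate, $\|\bar N_j\|_F\le Sd$.

*Step 2: reduction to finitely many coefficients.* The coefficients of $G_\Theta$ satisfy $EG_1=I$ and $EG_{j+1}=\Theta G_j$. These relations survive averaging, so the averaged coefficients define trajectories that are admissible in (5). Therefore
$$\operatorname{tr}P_{1/\rho}\le\sum_{j\ge1}\rho^{2-j}\|\bar N_j\|_F^2.$$
The terms with $j>J:=\lceil2\log d/\log\rho\rceil$ contribute at most $c$. It thus suffices to prove
$$\|\bar N_j\|_F\le c\,j\log^2d\qquad(1\le j\le J).\tag{10}$$

*Step 3: an auxiliary entire function.* Fix $j\le J$ with $\bar N_j\ne0$, and apply Lemma 3 to $\bar N_j$. On $\mathcal A$, the function $g_\xi(\lambda)=q_\xi^\top N(\lambda)p_\xi$ vanishes at zero and is bounded on $\mathbb D$ by $L:=Sd^2$. The coefficient of $\lambda^j$ in $\log(1-\beta g_\xi)$ is
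$$\ell_\xi(\beta)=-\sum_{k=1}^j\frac{\beta^k}k\,(g_\xi^k)_j,$$
where $(\cdot)_j$ denotes the $j$th Taylor coefficient. It has degree at most $2j$ in $\xi$, and $|\ell_\xi(\beta)|\le L^j$ for complex $|\beta|\le1/2$. Define
$$\Lambda_\xi(\beta)=\exp\big(\beta\langle Y,D_\xi\rangle-\tfrac12\beta^2\|D_\xi\|_F^2\big),\qquad f(\beta)=\mathbb E_\xi\mathbb E_0[\mathbf 1_{\mathcal A}\,\ell_\xi(\beta)\Lambda_\xi(\beta)].$$
The function $f$ is entire. Since $\ell_\xi(0)=0$,
$$f'(0)=-\mathbb P_0(\mathcal A)\,\mathbb E_\xi[q_\xi^\top\bar N_jp_\xi]=-\mathbb P_0(\mathcal A)\|\bar N_j\|_F.\tag{11}$$

*Step 4: a bound on the real line.* Let $\beta\in[-1/2,1/2]$. Then $f(\beta)=\mathbb E_\xi\mathbb E_{\beta D_\xi}[\mathbf 1_{\mathcal A}\ell_\xi(\beta)]$. Suppose that $\mathcal A$ occurs and that $V$ stabilizes $\Theta+\beta D_\xi F$. By (3), $\log(1-\beta g_\xi)$ is then holomorphic on $\mathbb D$. It vanishes at zero, and its real part is at most $\log(1+L)$. Carathéodory's coefficient inequality gives $|\ell_\xi(\beta)|\le2\log(1+L)$.

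The rest of $\mathcal A$ has $\mathbb P_{\beta D_\xi}$-probability at most $\delta$. Our assumption on $\delta$ ensures $\delta L^J\le1$. Thus
$$|f(\beta)|\le2\log(1+L)+1.\tag{12}$$

*Step 5: a bound on a complex disc.* Let $\beta\in\mathbb C$ with $|\beta|\le1/2$. Expand $\ell_\xi(\beta)$ in the monomials $\xi_I=\prod_{i\in I}\xi_i$. At most $d^{2j}$ of them occur, and each coefficient has modulus at most $L^j$. By Lemma 3,
$$\mathbb E_0\big|\mathbb E_\xi[\xi_I\Lambda_\xi(\beta)]\big|^2=\mathbb E_{\xi,\xi'}\big[\xi_I\xi_I'\,e^{|\beta|^2\langle D_\xi,D_{\xi'}\rangle}\big]\le\sqrt2.$$
Consequently, $|f(\beta)|\le H:=2(d^2L)^j$.

Let $k=\lceil\log_2H\rceil\le cj\log d$. By Cauchy's estimates, the Taylor polynomial of $f$ of degree $k$ differs from $f$ by at most 1 on $[-1/4,1/4]$. By Bernstein's inequality, its derivative at zero is at most $4k$ times its maximum modulus on this interval. With (12), this gives
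$$|f'(0)|\le4k\big(2\log(1+L)+2\big)\le cj\log^2d.$$
Now (10) follows from (11). ∎

## V. Control design without knowledge of the system

The controller in Theorem 4(i) depends on $\Theta$. We now compute a controller from the data.

### A. A cross-fitted design

Let $h$ be the smallest positive integer with $\rho^h\ge(h+1)\|\Gamma\|^{1/2}$, so that $h\le c\log(2+\|\Gamma\|)$. Let $e_0,\dots,e_h$ be the standard basis of $\mathbb R^{h+1}$, let $\mathsf S$ be the lower shift matrix on this space, and put $\mathbf e_t=e_t\otimes I_n$. Define
$$\mathcal R_\Theta=I_{h+1}\otimes EF^{-1}-\rho\,\mathsf S\otimes\Theta F^{-1}.$$
In the variables $\zeta_t=\rho^tFz(t)$, the equation $\mathcal R_\Theta\zeta=\mathbf e_0x_0$ describes the trajectories of $\Theta$ that start at $x_0$. The procedure has three steps.

1. **Split.** Draw independent standard matrices $\Xi_1,\Xi_2,\Xi_3$, let $\bar\Xi$ be their average, and put $\Theta_i=\hat\Theta+\sqrt3(\Xi_i-\bar\Xi)F$.
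2. **Design.** Compute
$$\Psi=\operatorname{col}(\Psi_0,\dots,\Psi_h)=\mathcal R_{\Theta_1}^\top\big(\mathcal R_{\Theta_2}\mathcal R_{\Theta_1}^\top\big)^{-1}\mathbf e_0,\qquad V=F^{-1}\sum_{t=0}^{h-1}(\lambda/\rho)^t\Psi_t.\tag{13}$$
Abstain if the inverse does not exist.
3. **Validate.** Return $V$ if it stabilizes $\Theta_3$ and $\sqrt3\,\|M_{\Theta_3}\|_{\mathcal H_\infty}<1/r_\delta$. Otherwise abstain.

If $\Theta_1$ and $\Theta_2$ were equal, $\Psi$ would be the finite-horizon optimal response of that model. Using independent estimates removes the bias caused by multiplying an estimation error by its own transpose.

**Theorem 5 (Control design).** *This procedure has risk $\delta$. Let*
$$\kappa=\operatorname{tr}P_\rho(\Theta_s)+\sqrt m\,\|P_\rho(\Theta_s)\|_F.$$
*There is a constant $c$, depending only on $\rho$, such that the procedure returns a stabilizing controller with probability at least $1-2\delta$ whenever*
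$$c\,h^{3/2}\log(1/\delta)\,\kappa\le1.\tag{14}$$

*Proof.* The jointly Gaussian matrices $\Delta+\sqrt3(\Xi_i-\bar\Xi)$ have uncorrelated entries of variance 3. Hence
$$\Theta_i=\Theta_s+\sigma\Delta_iF,\qquad\sigma=\sqrt3,$$
with independent standard $\Delta_i$. The first block row of $\mathcal R_{\Theta_2}\Psi=\mathbf e_0$ gives $V_x(0)=I$, so $V$ is a controller. It is independent of $\Delta_3$. Theorem 1, with $\sigma F$ in place of $F$, shows that the risk is $\delta$. From now on, assume (14).

*Step 1: the noise-free problem.* The matrix $\mathcal R=\mathcal R_{\Theta_s}$ has full row rank. Define
$$\mathcal H=(\mathcal R\mathcal R^\top)^{-1},\qquad\mathcal G=\mathcal R^\top\mathcal H,\qquad\Pi=I-\mathcal G\mathcal R.$$
The diagonal blocks of $\mathcal H$ satisfy $x^\top\mathcal H_{tt}x=\min\{|\zeta|^2\mid\mathcal R\zeta=\mathbf e_tx\}$. A delayed and truncated optimal trajectory of (5) is feasible here, so $0\le\mathcal H_{tt}\le P_\rho$.

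Since $\mathcal H=\mathcal G^\top\mathcal G$, we have $\|\mathcal H\|_F=\|\mathcal G\mathcal G^\top\|_F\le\sum_t\|\mathcal H_{tt}\|_F$. Also, $\Pi$ is an orthogonal projector of rank $(h+1)m$. Thus
$$\|\mathcal G\|_F^2\le(h+1)\operatorname{tr}P_\rho,\qquad\|\mathcal H\|_F\le(h+1)\|P_\rho\|_F,\qquad\|\Pi\|_F^2=(h+1)m.$$
Choose $\theta>0$ with $\theta^2=\|\Pi\|_F/\|\mathcal H\|_F$, and put
$$\mathcal M=\begin{bmatrix}\mathcal G&-\Pi/\theta\\\theta\mathcal H&\mathcal G^\top\end{bmatrix}.$$
Then
$$\|\mathcal M\|_F^2=2\|\mathcal G\|_F^2+2\|\Pi\|_F\|\mathcal H\|_F\le2(h+1)^{3/2}\kappa.\tag{15}$$
Direct substitution shows that
$$\mathcal R\zeta=b,\quad\mathcal R^\top y-\theta\zeta=a\qquad\Longleftrightarrow\qquad\begin{bmatrix}\zeta\\y\end{bmatrix}=\mathcal M\begin{bmatrix}b\\a\end{bmatrix}.\tag{16}$$

*Step 2: design and closed loop as one feedback system.* Define
$$l(\lambda)=\sum_{t<h}(\lambda/\rho)^te_t^\top,\qquad\mathcal L=l\otimes I_d,\qquad\mathcal J=\rho^{-h}e_h^\top\otimes EF^{-1}.$$
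Whenever (13) is defined, $FV=\mathcal L\Psi$. The equation $\mathcal R_{\Theta_2}\Psi=\mathbf e_0$ telescopes to $R_{\Theta_2}V=I-\lambda^h\mathcal J\Psi$. Therefore
$$R_{\Theta_s}V=I-\mathcal K\Psi,\qquad\mathcal K(\lambda):=\lambda^h\mathcal J-\lambda\sigma\Delta_2\mathcal L(\lambda).\tag{17}$$
For $\lambda\in\mathbb D$ and a vector $b_0$, consider the equations
$$\theta\zeta=\mathcal R_{\Theta_1}^\top y,\qquad\mathcal R_{\Theta_2}\zeta=b_0+\mathbf e_0\mathcal K(\lambda)\zeta.\tag{18}$$
We have $\mathcal R_{\Theta_i}=\mathcal R-\rho\sigma\,\mathsf S\otimes\Delta_i$. By (16), the system (18) is equivalent to
$$\begin{bmatrix}\zeta\\y\end{bmatrix}=\mathcal M\left(\begin{bmatrix}b_0\\0\end{bmatrix}+(\mathcal D_0+\mathcal D)\begin{bmatrix}\zeta\\y\end{bmatrix}\right),$$
where
$$\mathcal D_0=\operatorname{diag}(\lambda^h\mathbf e_0\mathcal J,\,0),\qquad\mathcal D=\operatorname{diag}\big(\sigma(\rho\mathsf S-\lambda e_0l)\otimes\Delta_2,\ \sigma\rho\mathsf S^\top\otimes\Delta_1^\top\big).$$

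*Step 3: small gain.* Our choice of $h$ gives $[\mathcal D_0]\le1$. By (14) and (15), $\|\mathcal M\|_F\le1/2$. A Neumann series shows that $\mathcal M'=\mathcal M(I-\mathcal D_0\mathcal M)^{-1}$ satisfies $\|\mathcal M'\|_\circ\le2\|\mathcal M\|_F$.

Since $[\lambda l]\le\sum_t(t+2)\rho^{-t}\le c$, Lemma 2 applies to $\mathcal D$ and $\mathcal M'$. With probability at least $1-\delta$, the matrix
$$I-(\mathcal D_0+\mathcal D)\mathcal M=(I-\mathcal D\mathcal M')(I-\mathcal D_0\mathcal M)$$
is therefore invertible on $\mathbb D$, and $\mathcal Y=\mathcal M'(I-\mathcal D\mathcal M')^{-1}$ satisfies $\|\mathcal Y\|_\circ\le4\|\mathcal M\|_F$. On this event, (18) has a unique solution for every $b_0$, with $\zeta=\mathcal Y_{11}(\lambda)b_0$.

*Step 4: stability and validation.* Since $\mathcal K(0)=0$, solvability of (18) at $\lambda=0$ shows that the inverse in (13) exists. Now take any $\lambda\in\mathbb D$ and $b_0=\mathbf e_0g$ with $g\in\mathbb C^n$. Put $v=g+\mathcal K\zeta$. Then (18) gives $\zeta=\Psi v$, and (17) gives $R_{\Theta_s}Vv=g$. As $g$ is arbitrary, $V$ stabilizes $\Theta_s$.

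Moreover, $M_{\Theta_s}g=\lambda\mathcal L\zeta$. Hence $M_{\Theta_s}=\lambda\mathcal L\mathcal Y_{11}\mathbf e_0$, and
$$\|M_{\Theta_s}\|_\circ^2\le c\,h^{3/2}\kappa.$$
Finally, condition on $\Delta_1,\Delta_2$, and apply Lemma 2 to $M_{\Theta_s}$ and $\sigma\Delta_3$. With probability at least $1-\delta$, the controller stabilizes $\Theta_3$ and $\|M_{\Theta_3}\|_{\mathcal H_\infty}\le3\|M_{\Theta_s}\|_\circ$. By (14), it passes the validation. ∎

We note three features of this design.

1. It requires one linear solve of order $(h+1)n$, one stability test and one $\mathcal H_\infty$ norm test.
2. The guarantee does not rely on (14). That condition only says when the procedure will return a controller.
3. If $\sqrt m\|P_\rho\|_F=O(\operatorname{tr}P_\rho)$, then (14) matches Theorem 4 for the individual system. In particular, this holds for all systems with a bounded number of inputs.

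### B. Optimality of the design

We next show that neither term of $\kappa$ can be reduced.

**Theorem 6 (Minimax lower bound).** *Let $n\ge2$, $\Gamma=\mu I$ and $p_1\ge\dots\ge p_n\ge2/\mu$. Suppose that*
$$\sum_ip_i+\sqrt m\Big(\sum_ip_i^2\Big)^{1/2}\ge1400.$$
*For every procedure with risk $1/10$, there is a system with $P_\rho\le\operatorname{diag}(p_1,\dots,p_n)$ for which the procedure returns a controller with probability less than $1/2$.*

*Proof.* Under any mixture of unstabilizable systems, the procedure returns a controller with probability at most $1/10$. We construct such mixtures that are hard to distinguish from admissible systems. Recall that if a likelihood ratio has second moment $1+\eta$, the two laws are within $\sqrt\eta/2$ in total variation.

*Case 1: $\sum p_i\ge120$.* Let $k=\lfloor n/2\rfloor$, $B=0$ and
$$A=\sum_{i\le k}a_ie_{k+i}e_i^\top,\qquad a_i^2=(\mu p_i-1)/4.$$
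Then $A^2=0$ and $P_\rho=(I+\rho^2A^\top A)/\mu\le\operatorname{diag}(p_i)$. The matrix $N=\mu^{-1/2}\operatorname{col}((I-A)^{-1},0)$ satisfies
$$\|N\|_F^2=\frac{n+\sum a_i^2}\mu\ge\frac14\sum_{i\le k}p_i\ge10.$$
Apply Lemma 3, and consider the systems $[A\ 0]+D_\xi F/\|N\|_F$. Their input matrix is zero, because $q_\xi\in\operatorname{im}N$. They have the eigenvalue 1, because $q_\xi^\top Np_\xi=\|N\|_F$. Thus none of them is stabilizable.

The likelihood ratio of their uniform mixture with respect to $[A\ 0]$ has second moment
$$\mathbb E\exp\big(\langle D_\xi,D_{\xi'}\rangle/\|N\|_F^2\big)\le0.8^{-1/2}.$$
At $[A\ 0]$, a controller is therefore returned with probability less than $0.3$.

*Case 2: $\sum p_i<120$.* Let $k=\min\{n,\lfloor m/100\rfloor\}$ and $s^2=\sum_{i\le k}p_i^2$. If $k<n$, then
$$m\sum_{i>k}p_i^2\le\frac m{k+1}\Big(\sum_ip_i\Big)^2\le1200^2.$$
The hypothesis therefore implies $\sqrt m\,s\ge80$, also when $k=n$. In particular, $k\ge1$ and $m\ge100$.

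Let $H$ be a standard $k\times m$ matrix, let $Q=\operatorname{diag}(8/(mp_i))_{i\le k}$, and put
$$A=\operatorname{diag}(I_k,0),\qquad B=\mu^{-1/2}\operatorname{col}(Q^{1/2}H,0).$$
The bound $\mathbb P(\sigma_{\min}(H)<\sqrt m-\sqrt k-t)\le e^{-t^2/2}$ of [27] gives $HH^\top\ge(m/4)I$ with probability at least $1-e^{-8}$. In that event, steering to zero in one step with the least-norm input shows that
$$P_\rho\le\mu^{-1}I+\tfrac12\operatorname{diag}(p_1,\dots,p_k,0,\dots,0)\le\operatorname{diag}(p_i).$$

For the alternative, replace $H$ by $(I-vv^\top)H$, where $v_i=\xi_ip_i/s$ and the $\xi_i$ are independent uniform signs. The vector $\operatorname{col}(Q^{-1/2}v,0)$ is then a left eigenvector of $A$ for the eigenvalue 1, and it annihilates $B$. These systems are not stabilizable.

The two laws of $\hat\Theta$ differ only in the first $k$ rows of $\hat B$. After multiplication by $\sqrt\mu(I+Q)^{-1/2}$, this block has independent $\mathcal N(0,I)$ columns in the first model. In the second model, given $\xi$, it has independent $\mathcal N(0,I-a_\xi a_\xi^\top)$ columns, where $a_\xi=(I+Q)^{-1/2}Q^{1/2}v$. A Gaussian integral shows that the likelihood ratio has second moment
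$$\mathbb E\big(1-(a_\xi^\top a_{\xi'})^2\big)^{-m/2}.$$
Here $a_\xi^\top a_{\xi'}=\sum\alpha_i\xi_i\xi_i'$ with $0\le\alpha_i\le8p_i/(ms^2)$. Hence $\sum\alpha_i^2\le1/(100m)$ and $(a_\xi^\top a_{\xi'})^2\le1/2$. Since $(1-x)^{-m/2}\le e^{mx}$ on $[0,1/2]$, inequality (9) bounds the second moment by $0.98^{-1/2}$.

In the first model, a controller is thus returned with probability at most $0.16$. Some $H$ with $HH^\top\ge(m/4)I$ then gives the required system. ∎

For $\Gamma=\mu I$ we have $P_\rho=P^\circ/\mu$, where $P^\circ$ is the Riccati solution for unit weights. If the regressors have unit average power, $\mu$ is the number of samples. Given $\pi_1\ge\dots\ge\pi_n\ge2$, consider all systems for which the ordered eigenvalues of $P^\circ$ are at most $\pi_1,\dots,\pi_n$. Let $\mu^\star$ be the infimum of those $\mu$ for which one procedure with risk $1/10$ returns a controller for each of these systems with probability at least $1/2$. For $n\ge2$, Theorems 5 and 6 give
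$$\frac{\kappa^\circ}{1400}\le\mu^\star\le c\,\kappa^\circ\log^{3/2}\kappa^\circ,\qquad\kappa^\circ=\sum_i\pi_i+\sqrt m\Big(\sum_i\pi_i^2\Big)^{1/2}.$$

### C. Data from a single trajectory

We now drop Assumption 1. The data come from (1) under any causal input policy, and $w(t)$ is standard Gaussian and independent of $z(t)$ and the past. Fix $\mu>0$. Following [24], put $C_0=I_d$ and
$$\eta_t=\frac{C_t^\top z(t)}{\mu+|z(t)|^2},\qquad C_{t+1}=C_t-z(t)\eta_t^\top.$$
Then
$$C_t^\top C_t-C_{t+1}^\top C_{t+1}=(2\mu+|z(t)|^2)\eta_t\eta_t^\top,\tag{19}$$
so $U:=\sum_{t<T}\eta_t\eta_t^\top\le I/(2\mu)$. With $\hat\Theta=X_+Z^\dagger$ and an independent standard matrix $\Xi$, define
$$\tilde\Theta=\hat\Theta+\sum_{t<T}\big(x(t+1)-\hat\Theta z(t)\big)\eta_t^\top+\Xi(\mu^{-1}I-U)^{1/2}.$$
Let $\mathcal E$ be the event $\|C_T\|\le\delta/(2\sqrt{nT})$, which can be checked from the data.

**Theorem 7.** *Take a procedure with risk $\delta$ for the model (2) with $\Gamma=\mu I$. Apply it to $\tilde\Theta$ if $\mathcal E$ occurs, and abstain otherwise.*

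*(i) The resulting procedure has risk $2\delta$. Its probability of returning a stabilizing controller is smaller by at most $\delta+\mathbb P(\mathcal E^c)$.*

*(ii) Let $\alpha>0$ and $\mu\le\alpha T/\log(4ndT/\delta^3)$. The probability that $\mathcal E$ fails while*
$$\mathbb E\left[\frac{z(t)z(t)^\top}{1+|z(t)|^2/\mu}\ \middle|\ z(0),\dots,z(t-1)\right]\ge\alpha I\quad\text{for all }t<T\tag{20}$$
*is at most $\delta$.*

*Proof.* Let $\mathcal W=\sum_tw(t)\eta_t^\top+\Xi(\mu^{-1}I-U)^{1/2}$. For a fixed real matrix $Y$, the process
$$\exp\sum_{s<t}\big(\mathrm i\,w(s)^\top Y\eta_s+\tfrac12|Y\eta_s|^2\big)$$
is a bounded martingale. Integrating over $\Xi$ first, we find $\mathbb Ee^{\mathrm i\langle Y,\mathcal W\rangle}=e^{-\|Y\|_F^2/(2\mu)}$. Thus $\sqrt\mu\,\mathcal W$ is standard.

On $\mathcal E$, the identity $\sum_tz(t)\eta_t^\top=I-C_T$ and the bound on $U$ show that $Z$ has full row rank and $\|Z^\dagger\|\le\sqrt{2/\mu}$. Moreover,
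$$\tilde\Theta=\Theta_s+\mathcal W+WZ^\dagger C_T.$$
Given the trajectory, $\mathcal W$ is Gaussian with covariance at least $I/(2\mu)$. On $\mathcal E$, the last term therefore changes the conditional law by at most
$$\tfrac12\sqrt{2\mu}\,\|WZ^\dagger C_T\|_F\le\frac{\delta\|W\|_F}{2\sqrt{nT}}$$
in total variation. Taking expectations proves (i).

By (19), the conditional expectation of $\|C_{t+1}\|_F^2$ is at most $(1-\alpha/\mu)\|C_t\|_F^2$ whenever the inequality in (20) holds at time $t$. Hence the expectation of $\|C_T\|_F^2$, restricted to the event (20), is at most $de^{-\alpha T/\mu}$. Markov's inequality proves (ii). ∎

Condition (20) is a persistency of excitation condition. Under it, one trajectory of length $T$ is as useful as fixed data with $\Gamma=\alpha TI$, up to a logarithm. The risk bound holds whether or not (20) is satisfied.

## VI. Examples

In both examples, Assumption 1 holds with $\Gamma=\mu I$, and $\delta$ is fixed.

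### A. Comparison with confidence ellipsoids

Let $m=1$, $A_s=e_1e_1^\top$ and $B_s=n^{-1/2}e_1$. Steering to zero in one step gives $\mu P_\rho\le\operatorname{diag}(n+1,1,\dots,1)$, so $\kappa\le4n/\mu$. Theorem 5 succeeds with $\mu=O(n\log^{3/2}n)$.

If $\Sigma_r$ contains $\Theta_s$ with probability at least $1/2$, then $r\ge(2-o(1))\sqrt n$, since $\|\Delta\|/\sqrt n\to2$ in probability [27]. Replace the first row of $\hat\Theta$ by $(1,0,\dots,0)$. The resulting system $\Theta'$ is not stabilizable, and
$$\|(\Theta'-\hat\Theta)F^{-1}\|\le|\Delta^\top e_1|+\sqrt{\mu/n}.$$
For $\mu\le n^2/4$, the right-hand side is at most $(3/2+o(1))\sqrt n$ with probability tending to one. In that event $\Theta'\in\Sigma_r$, and no controller stabilizes all of $\Sigma_r$. Robust design on this confidence ellipsoid thus needs $\mu$ of order at least $n^2$, with or without a common Lyapunov function.

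### B. Comparison with certainty equivalence

Let $n=1$, $A_s=2$ and $|B_s|=m^{-1/2}$. Then $\mu P_\rho\le1+4m$, and Theorem 5 succeeds with $\mu=O(m^{3/2}\log^{3/2}m)$.

Consider the optimal regulator of $\hat\Theta$ for weights that are positive multiples of the identity. Its gain is $K=-k\hat B^\top/|\hat B|^2$, where $|\hat A-k|<1$. Let $m\to\infty$ with $m\le\mu\le m^2/10$. With probability tending to one,
$$|k|\le3+o(1),\qquad\frac{|B_s\hat B^\top|}{|\hat B|^2}\le\frac1{10}+o(1).$$
The true closed-loop pole is then at least $1.7-o(1)$. Certainty equivalence therefore fails throughout this range of $\mu$.

## VII. Discussion and conclusions

The data requirement for certified stabilization is governed by the whole spectrum of a Riccati solution. Its trace decides whether a guarantee is possible. The further term $\sqrt m\|P\|_F$ is the worst-case cost of also having to find the controller. Since $\operatorname{tr}P+\sqrt m\|P\|_F\le2(n+m)\|P\|$, the gain over bounds based on the worst direction is largest when only a few directions are hard to control.

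The results have several limits. The two parts of Theorem 4 differ by logarithmic factors and involve $P_\rho$ and $P_{1/\rho}$. One may take $\rho$ arbitrarily close to one at the price of larger constants, but these matrices can be far apart if a weakly controllable mode lies near the unit circle. The minimax bounds use the same $\rho$ on both sides and do not have this gap. Both lower bounds concern fixed regressors. Apart from Theorem 1, we have made no attempt to obtain constants suitable for computation.

We have assumed Gaussian noise with known covariance, and the controller (13) is dynamic. It remains open whether a static gain can attain the same data requirement, and whether the dimension-free radius of Theorem 1 extends to other noise distributions.
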